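# Rigorous Bounds on Magnetic Order in the Spin-Half XXZ Model from a Unitary Coupled Cluster State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the spin-half *XXZ* antiferromagnet on the square lattice is shown to have long-range order for every anisotropy in the ranges $0\le\Delta\le1/2$ and $\Delta\ge6/5$, with explicit lower bounds on the order parameters. The widest explicit intervals proved previously were $0\le\Delta\le0.22$ and $\Delta\ge1.47$; between them, order has been certified by computer at discrete values of $\Delta$. We bound the energy from above with a unitary coupled cluster state whose energy functional is found in closed form, and from below with the energy of a small periodic lattice. An inequality for five spins then extends the infrared sum rule beyond nearest neighbours. Given three tabulated integrals and the published energy of the $6\times6$ Heisenberg lattice, every step can be checked by hand.

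## I. INTRODUCTION

Rosenfeld, Ligterink and Bishop [1] applied the extended coupled cluster method (ECCM) of Arponen [2] to the spin-half *XXZ* model,

$$
H=\frac14\sum_{\langle ij\rangle}\left(X_iX_j+Y_iY_j+\Delta Z_iZ_j\right),\tag{1.1}
$$

where $X,Y,Z$ are Pauli matrices and each nearest-neighbour bond is counted once. On the square lattice they found a nonzero sublattice magnetization on both sides of the isotropic point $\Delta=1$. Their truncated equations carry no error bound, however, and at high orders the solutions terminate. Later coupled cluster [3] and quantum Monte Carlo [4] calculations are far more accurate, but they rely on extrapolation. The aim of this paper is to prove that the order is present over much of the region in which these methods find it.

Existing proofs use the infrared bound of Dyson, Lieb and Simon [5], in the ground-state form of Refs. [6,7]. Kennedy, Lieb and Shastry [8] proved order at $\Delta=0$, and Kubo and Kishi [9] did so for small and large $\Delta$. Their intervals were widened in Refs. [10,11] and then by Wischmann and Müller-Hartmann [12], who reached $0\le\Delta\le0.22$ and $\Delta\ge1.47$.

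The closest recent work is that of Chadha, Wang, Nosov, Scheer and Khalaf [13]. Using large semidefinite programs, they certify order on a discrete set of values in $[0,2]$, which includes $\Delta=1$. They also point out that each certificate extends in principle to some neighbourhood.

Here we obtain whole intervals. On an $L\times L$ periodic lattice, with $L$ even and $N=L^2$, define

$$
m_x^2=\liminf_{L\to\infty}\frac1{N^2}\Big\langle\Big(\sum_i\eta_iX_i\Big)^2\Big\rangle ,\tag{1.2}
$$

where $\eta_i=\pm1$ on the two sublattices and the average is taken in the ground state. Define $m_z^2$ in the same way. We shall show that

$$
m_x^2\ge0.008\quad\text{for all } 0\le\Delta\le\tfrac12,\qquad\quad
m_z^2\ge0.017\quad\text{for all } \Delta\ge\tfrac65 .\tag{1.3}
$$

Order in this sense implies a spontaneous sublattice magnetization in an infinitesimal staggered field [14].

As in Refs. [9–12], we locate the nearest-neighbour correlations by means of upper and lower energy bounds. The gain comes from the bounds of Secs. III and IV and from the additional inequality of Sec. V. These are combined in Sec. VI.

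## II. THE INFRARED FORMALISM

We take $\Delta\ge0$ throughout. The ground state on an even periodic lattice is unique [15], so it is invariant under the lattice symmetries and under spin rotations about $z$. For neighbouring sites we write

$$
c_x=-\langle X_iX_j\rangle=-\langle Y_iY_j\rangle,\qquad c_z=-\langle Z_iZ_j\rangle .
$$

The ground-state energy per spin is then

$$
e_L(\Delta)=-\tfrac12\,(2c_x+\Delta c_z).\tag{2.1}
$$

With wave vectors measured from the Néel point, the structure factor is

$$
S^x(k)=\sum_r\eta_0\eta_r\,e^{-ik\cdot r}\langle X_0X_r\rangle\ \ge0 ,
$$

and $S^z$ is defined likewise. The quantity under the limit in Eq. (1.2) equals $S^x(0)/N$. Setting $\gamma=\frac12(\cos k_1+\cos k_2)$, Fourier inversion gives

$$
\frac1N\sum_kS^\alpha=1,\qquad\frac1N\sum_k\gamma S^\alpha=c_\alpha,\qquad\frac1N\sum_k\gamma^2S^\alpha=g_\alpha ,\tag{2.2}
$$

for $\alpha=x,z$. Here $g_x=\frac1{16}\langle(\sum_nX_n)^2\rangle$, with $n$ running over the four neighbours of a site, and similarly for $g_z$.

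We use the standard infrared bounds [7–9], which in this form are Eqs. (8)–(11) and (17) of Ref. [13] converted to Pauli matrices. For $k\ne0$,

$$
S^x(k)\le U(k)\equiv\left[\frac{(c_x+\Delta c_z)+\gamma\,(c_z+\Delta c_x)}{1-\gamma}\right]^{1/2},\tag{2.3}
$$

$$
S^z(k)\le\left(\frac{2c_x}{\Delta}\right)^{1/2}W,\qquad W\equiv\left(\frac{1+\gamma}{1-\gamma}\right)^{1/2},\tag{2.4}
$$

where the second bound requires $\Delta>0$.

Let $\int$ denote the normalized integral over the Brillouin zone. We need three known constants:

$$
I_0=\int\frac1{\sqrt{1-\gamma^2}}<1.394,\qquad
I_1=\int\frac{\gamma^2}{\sqrt{1-\gamma^2}}<0.552,\qquad
\Gamma=\int W\max(\gamma,0)<0.65 .\tag{2.5}
$$

The first two follow from the spin-wave integrals $I_0\approx1.3932$ and $I_0-I_1=\int\sqrt{1-\gamma^2}\approx0.8421$ [16]. The third is $\Gamma=0.646\ldots$ [8,17].

To take the thermodynamic limit, we choose a sequence of lattices that realizes the lower limit in Eq. (1.2) and along which $c_\alpha$ and $g_\alpha$ converge. The right-hand sides of Eqs. (2.3) and (2.4) are $O(1/|k|)$ uniformly in $L$. Their sums over $k\neq0$ therefore converge to the corresponding two-dimensional integrals.

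## III. TRANSFORMATION OF THE HAMILTONIAN AND A LOWER BOUND ON THE ENERGY

### A. Rotation of the local axes

Rotating the spins of one sublattice through $\pi$ about the $y$-axis gives

$$
H'=-\frac14\sum_{\langle ij\rangle}\left[X_iX_j+(iY_i)(iY_j)+\Delta Z_iZ_j\right].\tag{3.1}
$$

The $z$-aligned Néel state becomes the model state $|\Phi\rangle$, in which $Z=+1$ at every site. The matrices $X$, $iY$ and $\sqrt\Delta\,Z$ are all real.

### B. A finite periodic lattice as a lower bound

We show that, for every even $L\ge4$,

$$
e_\infty(\Delta)\ge e_L(\Delta).\tag{3.2}
$$

This is an inequality of the chessboard type [18], and it has a short direct proof.

Consider an $L_1\times L_2$ periodic lattice with even sides, and label its columns by $j$. Equation (3.1) has the form

$$
H'=\sum_jh_j-\sum_j\sum_{\nu\ge1}P_j^\nu P_{j+1}^\nu ,
$$

where $h$ and the $P^\nu$ are real matrices acting on one column. Put $\epsilon=\beta/M$, $Q^0=1$ and $Q^\nu=\sqrt\epsilon\,P^\nu$, and let $B_j=\sum_{\nu\ge0}Q_j^\nu Q_{j+1}^\nu$. By the Trotter formula, the partition function is the limit as $M\to\infty$ of

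$$
\mathcal Z_M(L_1,L_2)={\rm Tr}\Big[\prod_je^{-\epsilon h_j}\prod_{j\ \rm odd}B_j\prod_{j\ \rm even}B_j\Big]^M .
$$

Expanding each $B_j$ attaches a string $\vec\nu=(\nu_1,\dots,\nu_M)$ to each link between columns, and the trace factorizes over the columns. Every column meets one odd link and one even link. If these carry the strings $\vec\nu$ and $\vec\nu\,'$, the column contributes the real number

$$
T(\vec\nu,\vec\nu\,')={\rm tr}\prod_{t=1}^M e^{-\epsilon h}Q^{\nu_t}Q^{\nu'_t}.
$$

Hence $\mathcal Z_M(L_1,L_2)={\rm tr}\,(TT^{\mathsf T})^{L_1/2}$, where $T$ does not depend on $L_1$.

The matrix $TT^{\mathsf T}$ is positive semidefinite, so $\mathcal Z_M(nL_1,L_2)\le\mathcal Z_M(L_1,L_2)^n$ for every positive integer $n$. Letting $M\to\infty$ and then $\beta\to\infty$ shows that the ground-state energies obey $E(nL_1,L_2)\ge nE(L_1,L_2)$. Applying this in both directions gives $e_{nL}\ge e_L$, and the limit $n\to\infty$ yields Eq. (3.2).

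Exact diagonalization of the $6\times6$ Heisenberg antiferromagnet gives $e_6(1)=-0.678872$ [19]. It follows that $e_\infty(1)>-0.679$. Now use the ground state at an arbitrary $\Delta$ as a trial state for the isotropic Hamiltonian. In the thermodynamic limit this gives

$$
2c_x+c_z\le1.358\qquad\text{for every }\Delta\ge0.\tag{3.3}
$$

## IV. THE UNITARY COUPLED CLUSTER STATE

### A. The parametrization

A truncated ECCM energy need not be an upper bound, because the bra state is not the adjoint of the ket state. We therefore put the nearest-neighbour pair correlations into unitary factors. Circuits of finite depth were also used for variational bounds in Ref. [13]. The one chosen here can be evaluated in closed form.

Let $b_i^\dagger$ flip spin $i$ away from the model state, and define

$$
K_{ij}=b_i^\dagger b_j^\dagger+b_ib_j=\tfrac12(X_iX_j-Y_iY_j),\qquad
G_{ij}=\exp\big[\theta\,(b_i^\dagger b_j^\dagger-b_ib_j)\big].
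$$

We abbreviate

$$
p=\cos\theta,\qquad q=\sin\theta,\qquad u=\cos2\theta,\qquad v=\sin2\theta .
$$

By acting on the four two-spin states, one finds that the map $O\to G_{ij}^\dagger OG_{ij}$ is given by

$$
\begin{aligned}
b_i^\dagger&\to p\,b_i^\dagger+q\,Z_ib_j, &\qquad Z_i&\to p^2Z_i-q^2Z_j-vK_{ij},\\
K_{ij}&\to uK_{ij}+\tfrac v2(Z_i+Z_j), &\qquad Z_iZ_j&\to Z_iZ_j .
\end{aligned}\tag{4.1}
$$

Number the corners of a plaquette cyclically, so that the bonds 12 and 34 are horizontal, and put $V=G_{14}G_{23}G_{12}G_{34}$. Call a plaquette *even* or *odd* if both coordinates of its lower left corner are even or odd, respectively. Each of these two families covers every site once, and together they cover every bond once. For $L\ge6$ our trial state is

$$
|\Psi\rangle=\prod_{\rm odd}V\ \prod_{\rm even}V\ |\Phi\rangle .\tag{4.2}
$$

Each $G_{ij}$ is real and conserves the difference between the numbers of flips on the two sublattices. At every stage, therefore, neighbouring sites satisfy $\langle b_i^\dagger b_j\rangle=0$ and $\langle b_i^\dagger b_j^\dagger\rangle=\langle b_ib_j\rangle=\frac12\langle K_{ij}\rangle$. Terms with an odd number of flip operators average to zero.

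### B. The evaluation of the energy functional

*1. A single plaquette.* Let $V$ act on four independent spins, each in a state diagonal in $Z$ with $\langle Z\rangle=z$. After the horizontal factors have acted, the pairs 12 and 34 are independent. Each has $\langle Z\rangle=uz$, $\langle ZZ\rangle=z^2$ and $\langle K\rangle=vz$, and consequently $\langle K_{14}K_{23}\rangle=v^2z^2/2$.

Applying Eq. (4.1) for the vertical factors gives $\langle Z\rangle=u^2z$ and

$$
\begin{aligned}
\langle K_{12}\rangle&=vz\,(p^2+q^2z^2), &\qquad \langle Z_1Z_2\rangle&=z^2(u^4+v^2),\\
\langle K_{14}\rangle&=uvz, &\qquad \langle Z_1Z_4\rangle&=u^2z^2 .
\end{aligned}\tag{4.3}
$$

For $\langle Z_1Z_2\rangle$ we used the identity $p^4+q^4-2p^2q^2u^2+v^4/2=u^4+v^2$.

The even plaquettes act first, with $z=1$. They leave $\langle Z\rangle=u^2$ at every site. On each of their bonds they leave

$$
\langle K\rangle=\kappa,\qquad\langle ZZ\rangle-\langle Z\rangle^2=\kappa^2,\tag{4.4}
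$$

with $\kappa=v$ for a horizontal bond and $\kappa=uv$ for a vertical one.

*2. Bonds of the odd plaquettes.* The corners of an odd plaquette belong to four different even plaquettes. Its final bond averages are therefore given by Eq. (4.3) with $z=u^2$.

*3. Bonds of the even plaquettes.* The ends $i,j$ of such a bond lie in two odd plaquettes, which are mirror images of each other. These are joined by one further bond $i'j'$, parallel to $ij$. Before the odd plaquettes act, the pairs $ij$ and $i'j'$ each obey Eq. (4.4). The two pairs and the four remaining spins are mutually independent.

Take $i=1$, so that $i'=2$ if $ij$ is vertical and $i'=4$ if it is horizontal. Equation (4.1) gives

$$
\begin{aligned}
V^\dagger b_1^\dagger V&=p\,(pb_1^\dagger+qZ_1b_2)+q\,(p^2Z_1-q^2Z_2-vK_{12})(pb_4+qZ_4b_3^\dagger),\\
V^\dagger Z_1V&=p^2(p^2Z_1-q^2Z_2-vK_{12})-q^2(p^2Z_4-q^2Z_3-vK_{34})\\
&\quad-v\big[(pb_1^\dagger+qZ_1b_2)(pb_4^\dagger+qZ_4b_3)+{\rm H.c.}\big].
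\end{aligned}
$$

Averaging over the two corners other than $i$ and $i'$ reduces these operators to

$$
\begin{aligned}
Z_i&\to p^2\,(p^2Z_i-q^2Z_{i'}-vK_{ii'})+{\rm const},\\
b_i^\dagger&\to p^2b_i^\dagger+pq\,Z_i\,b_{i'}&&(ij\text{ vertical}),\\
b_i^\dagger&\to p^2b_i^\dagger+pq\,(p^2Z_i-q^2u^2)\,b_{i'}&&(ij\text{ horizontal}).
\end{aligned}\tag{4.5}
$$

The same expressions hold for $j$ and $j'$. The final value of $\langle Z\rangle$ is $u^4$, so

$$
\langle Z_iZ_j\rangle=u^8+p^4\left(p^4+q^4+\tfrac12v^2\right)\kappa^2=u^8+p^4\kappa^2 .
$$

Multiplying the expressions for $b_i^\dagger$ and $b_j^\dagger$ in the same way gives $\langle K_{ij}\rangle$. Table I lists all four classes of bond.

**TABLE I.** Bond averages in the state (4.2). The numbers, rounded down, are for $\tan\theta=1/7$, that is, $p^2=0.98$, $q^2=0.02$, $u=0.96$ and $v=0.28$.

| Bond | $\langle K\rangle$ | Value | $\langle ZZ\rangle$ | Value |
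|---|---|---|---|---|
| even, horizontal | $v\,[p^4+p^2q^2(u^6+p^4v^2)]$ | 0.27362 | $u^8+p^4v^2$ | 0.79668 |
| even, vertical | $uv\,(p^4+p^2q^2u^2)$ | 0.26301 | $u^8+p^4u^2v^2$ | 0.79078 |
| odd, horizontal | $u^2v\,(p^2+q^2u^4)$ | 0.25727 | $u^4(u^4+v^2)$ | 0.78797 |
| odd, vertical | $u^3v$ | 0.24772 | $u^6$ | 0.78275 |

### C. Bounds on the nearest-neighbour correlations

The four classes of bond are equally numerous. In the original spin axes, the bond averages of the trial state therefore satisfy

$$
-\langle XX\rangle=-\langle YY\rangle>0.2604,\qquad-\langle ZZ\rangle>0.7895 .
$$

A global rotation that interchanges the $x$ and $z$ directions gives a second trial state, ordered in the plane, as in Ref. [13]. By the variational principle, the exact ground state obeys

$$
2c_x+\Delta c_z\ge0.5208+0.7895\,\Delta,\tag{4.6}
$$

$$
2c_x+\Delta c_z\ge1.0499+0.2604\,\Delta.\tag{4.7}
$$

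For $\Delta>1$, subtracting Eq. (3.3) from Eq. (4.6) gives a lower bound on $c_z$, and Eq. (3.3) then bounds $c_x$:

$$
c_z\ge0.7895-\frac{0.0477}{\Delta-1},\qquad2c_x\le1.358-c_z .\tag{4.8}
$$

For $0\le\Delta<1$, eliminating first $c_x$ and then $c_z$ between Eqs. (3.3) and (4.7) gives

$$
c_z\le0.2604+\frac{0.0477}{1-\Delta},\qquad c_x\ge0.5488-\frac{0.02385}{1-\Delta}.\tag{4.9}
$$

## V. CORRELATIONS BEYOND NEAREST NEIGHBOURS

To reach $\Delta=1/2$ we also use the third sum rule in Eq. (2.2). Sum rules of longer range were used in Refs. [7,13,20], with the extra correlations supplied by computation. Here we bound $g_x$ analytically, for $0\le\Delta\le1$.

First we show that $g_z\le g_x$, by an argument of the kind used by Kubo [21]. Work in a basis that diagonalizes $Y$, with $X$ and $Z$ represented by the two off-diagonal Pauli matrices. The off-diagonal elements of $-4H'$ are then $0$ or $1\pm\Delta$, all of which are nonnegative. The ground state can thus be chosen with nonnegative components. The operator $X_iX_j-Z_iZ_j$ also has nonnegative elements in this basis, so its average is nonnegative. For sites on the same sublattice, this operator is unchanged by the rotation of Sec. III A. Summing over pairs of neighbours of a site gives $g_z\le g_x$.

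Next consider a site $0$ and its four neighbours, the cluster used in Anderson's energy bound [22]. In the original axes, let ${\bf J}$ be the total spin of the neighbours, with quantum numbers $j\in\{0,1,2\}$ and $\mu$. By the symmetries of the ground state,

$$
g_x=\tfrac18\langle{\bf J}^2-J_z^2\rangle,\qquad g_z=\tfrac14\langle J_z^2\rangle,\qquad c_x=-\tfrac14\langle X_0J_x+Y_0J_y\rangle .
$$

It follows that $0.92\,g_x+0.08\,g_z-1.8\,c_x+0.461=\langle R\rangle$, where

$$
R=0.461+0.115\,{\bf J}^2-0.095\,J_z^2+0.45\,(X_0J_x+Y_0J_y).
$$

All diagonal elements of $R$ are positive. Its only off-diagonal elements connect $|\uparrow;j,\mu\rangle$ with $|\downarrow;j,\mu+1\rangle$, and their squares are $0.2025\,[j(j+1)-\mu(\mu+1)]$. Up to spin reversal there are three $2\times2$ blocks, with determinants

$$
\begin{aligned}
(j,\mu)=(2,0):&\quad1.151\times1.056-1.215>0,\\
(j,\mu)=(2,1):&\quad1.056\times0.771-0.810>0,\\
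(j,\mu)=(1,0):&\quad0.691\times0.596-0.405>0 .
\end{aligned}
$$

Thus $R\ge0$. Together with $g_z\le g_x$, this gives

$$
g_x\ge1.8\,c_x-0.461 .\tag{5.1}
$$

## VI. RESULTS

### A. The *XY*-like region

We weight $S^x$ with the nonnegative function $(\gamma+\frac12)^2$ and separate the term $k=0$. In the thermodynamic limit, Eqs. (2.2) and (2.3) give

$$
\tfrac94\,m_x^2\ge\tfrac14+c_x+g_x-\int(\gamma+\tfrac12)^2\,U .\tag{6.1}
$$

By the inequality between the arithmetic and geometric means,

$$
U\le\frac25\,W+\frac58\,\frac{U^2}{W}
=\frac{\frac25(1+\gamma)+\frac58\left[(c_x+\Delta c_z)+\gamma\,(c_z+\Delta c_x)\right]}{\sqrt{1-\gamma^2}} .
$$

Terms odd in $\gamma$ integrate to zero. The integral in Eq. (6.1) is therefore at most $A_0+A_1(c_x+\Delta c_z)+A_2(c_z+\Delta c_x)$, where

$$
A_0=\tfrac25\left(2I_1+\tfrac14I_0\right)<0.581,\qquad
A_1=\tfrac58\left(I_1+\tfrac14I_0\right)<0.563,\qquad
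A_2=\tfrac58I_1<0.345 .
$$

Inserting Eq. (5.1) gives

$$
\tfrac94\,m_x^2\ge2.8\,c_x-0.211-A_0-A_1(c_x+\Delta c_z)-A_2(c_z+\Delta c_x).\tag{6.2}
$$

For $0\le\Delta\le1/2$, Eq. (4.9) gives $c_x\ge0.5011$ and $c_z\le0.3558$. The right-hand side of Eq. (6.2) increases with $c_x$ and decreases with $c_z$, so we may insert these two values. The resulting expression decreases with $\Delta$, and hence

$$
\tfrac94\,m_x^2\ge1.40308-0.792-0.563\times0.679-0.345\times0.60635>0.0196 .
$$

This proves the first statement in Eq. (1.3).

### B. The Ising-like region

Here we use the weight $\gamma$, as in Ref. [7], and discard the wave vectors with $\gamma<0$. Equations (2.2), (2.4) and (2.5) give

$$
m_z^2\ge c_z-0.65\left(\frac{2c_x}{\Delta}\right)^{1/2}.\tag{6.3}
$$

For $\Delta\ge6/5$, Eq. (4.8) gives $c_z\ge0.551$ and $2c_x\le0.807$. Therefore

$$
m_z^2\ge0.551-0.65\sqrt{0.6725}>0.017 ,
$$

which proves the second statement in Eq. (1.3).

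Away from the end points, larger bounds follow from using Eqs. (4.8) and (4.9) at the actual value of $\Delta$. Some are shown in Table II.

**TABLE II.** Lower bounds on the squared order parameters, normalized to unity for a classical Néel state aligned with the corresponding axis.

| $\Delta$ | Bound on $m_x^2$ | $\Delta$ | Bound on $m_z^2$ |
|---|---|---|---|
| 0 | 0.122 | 1.2 | 0.017 |
| 0.25 | 0.072 | 1.3 | 0.144 |
| 0.4 | 0.036 | 1.4 | 0.214 |
| 0.5 | 0.008 | 1.5 | 0.261 |

## VII. DISCUSSION AND CONCLUSIONS

The order found by the ECCM in Ref. [1] is a property of the exact ground state for all $0\le\Delta\le1/2$ and all $\Delta\ge6/5$. The window between the explicitly proved intervals is reduced from $(0.22,\,1.47)$ to $(0.5,\,1.2)$. The argument also distinguishes the two lattices studied in Ref. [1]. On the linear chain the integrals (2.5) diverge and no bound results, which is consistent with the known absence of planar order there.

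The only diagonalization result that enters is the $6\times6$ energy of Ref. [19], and little of its precision is needed. If one assumes only that $e_6(1)\ge-0.68$, the constant $1.358$ becomes $1.36$ and $0.0477$ becomes $0.0497$. The same steps then give $m_x^2>0.006$ and $m_z^2>0.003$ on the same two ranges.

The result has definite limits. It does not cover $1/2<\Delta<6/5$, where the certificates of Ref. [13] remain the only proofs known to us, and so it gives no new value for the magnetization at the isotropic point. At an individual anisotropy a computer certificate can also give a larger bound; at $\Delta=0$, Ref. [13] obtains $m_x^2\ge0.272$ in our normalization. For $\Delta<0$, neither the infrared bounds nor the proof of Eq. (3.2) applies.

Within the present method, the end points depend largely on the number $0.0477$, which measures the distance between the two energy bounds. By Eq. (3.2), a better lower bound on the Heisenberg energy of any one even periodic lattice would reduce this number and widen both intervals, with no other change to the derivation.
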